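\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{q}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\wM}{\widetilde M}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Representation varieties detect dual trees]
{Representation varieties detect the dual trees of essential surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K31, 57M05, 20E08, 20E42}
\keywords{3-manifold, essential surface, character variety, Bruhat-Tits building, bending}

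\begin{abstract}
Friedl, Kitayama and Nagel showed that a connected essential surface in a compact orientable $3$-manifold is given by an ideal point of a curve of $\SL_n$-characters. Their representations are virtually abelian, and in general do not recover the tree dual to the surface. For an arbitrary essential surface, connected or not, we construct a polynomial curve of representations along which the degree of the trace of each loop equals its geometric intersection number with the surface. The dual tree embeds equivariantly and isometrically in the building at the ideal point. The main step is to show that the group of an embedded incompressible surface is the zero set of a matrix coefficient.
\end{abstract}

\maketitle

\section{Introduction}

Culler and Shalen \cite{CS} associated an action on a tree, and with it an essential surface, to each ideal point of a curve of $\SL_2(\C)$-characters of a $3$-manifold group. Some essential surfaces do not arise in this way \cite{BZ, Mo}. Hara and Kitayama \cite{HK} carried the construction over to $\SL_n(\C)$, with a Bruhat-Tits building in place of the tree. Friedl, Kitayama and Nagel \cite{FKN} then proved that each \emph{connected} essential surface is given by an ideal point of a rational curve of $\SL_n(\C)$-characters, for a suitable $n$.

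In what follows $M$ is a compact connected orientable $3$-manifold, $\pi=\pi_1M$, and $X_n(M)$ is the $\SL_n(\C)$-character variety. For a surface $S$ we write $T_S$ for the dual tree. We write $i(\gamma,S)$ for the least number of points in which a loop freely homotopic to $\gamma\in\pi$ meets $S$ transversely.

An ideal point that gives $S$ may retain very little of $S$. The representations in \cite{FKN} are induced from abelian representations of a finite cover, so their action on the building factors through a virtually abelian group. On the other hand, $\pi$ usually has non-abelian free subgroups acting freely on $T_S$. There are then loops with constant trace along the curve which cannot be homotoped off $S$. This suggests the following question.

\begin{q}\label{q}
Is the dual tree of every essential surface recovered by an ideal point of a curve in some $X_n(M)$?
\end{q}

Our main theorem answers this affirmatively, with no hypothesis on $M$.

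\begin{thm}\label{thm_main}
Let $S$ be an essential surface in $M$, not necessarily connected. For some $n$ there are representations $\rho_z\colon\pi\to\SL_n(\C)$, $z\in\C$, whose entries are polynomials in $z$ and which satisfy the following.
\begin{enumerate}
\item For every $\gamma\in\pi$ we have $\deg_z\tr\rho_z(\gamma)=i(\gamma,S)$.
\item Their characters form a rational curve in $X_n(M)$ with a unique ideal point $\chi$.
\item The barycentric subdivision of $T_S$ embeds $\pi$-equivariantly and isometrically in the $1$-skeleton of the building associated to $\chi$. In particular, $S$ is given by $\chi$.
\end{enumerate}
\end{thm}

In (1) the zero polynomial counts as having degree $0$. Thus the trace of $\gamma$ has a pole at $\chi$ exactly when $\gamma$ cannot be homotoped off $S$. We deduce Theorem \ref{thm_main} from the next result, which strengthens the separability theorem of Przytycki and Wise \cite{PW2} and relies on it.

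\begin{thm}\label{thm_zero}
Let $S$ be a connected, two-sided, $\pi_1$-injective, properly embedded surface in $M$. There are a finite-dimensional complex representation $V$ of $\pi$ and $\pi_1S$-invariant elements $u\in V$ and $w\in V^*$ such that
\[ \pi_1S=\{\gamma\in\pi : w(\gamma u)=0\}. \]
\end{thm}

The curve is obtained by bending $V$ along $S$ with the unipotent map $1+z\,u\otimes w$. Control of such a deformation through leading coefficients goes back to Shalen \cite{Sh}. Closely related criteria were given by Douba and Tsouvalas \cite{DT}, and by Wu and Ye \cite{WY} and Wise \cite{W2} in their proofs that $3$-manifold groups are linear. The closest precedent for (1) that we know is in \cite{W2}, where the same rank-one shear makes the degree of a matrix count crossings of the JSJ tori in a graph manifold with product pieces.

The work here lies in producing $V$ for an arbitrary surface. We add to $S$ the JSJ tori and enough closed surfaces in the JSJ pieces, in the spirit of \cite{BW, CF}. Bending along these surfaces one after another reduces the problem to pairs of lifts with no other lift between them. Finite covers take care of finitely many such pairs. The remaining pairs wind around a cusp, and we tell them apart by virtual cohomology classes that extend to representations in $\SL_3(\C)$. This extension uses the Heisenberg representation of \cite{W2} and resembles the virtual extension of representations in \cite{DLW}.

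We obtain no bound on $n$, and we do not know whether $n$ can be chosen to depend only on $M$; see Remark \ref{rem_n}.

Section \ref{sec_CS} fixes the terminology of Culler-Shalen theory. Section \ref{sec_sep} collects results on separability and finite covers, and Section \ref{sec_bend} describes the bending. We prove Theorem \ref{thm_zero} in Section \ref{sec_zero} and Theorem \ref{thm_main} in Section \ref{sec_proof}.

\section{$\SL_n$-Culler-Shalen theory}\label{sec_CS}

We recall what we need from \cite{HK, FKN}.

\subsection{Character varieties and buildings}

Let $C$ be a curve in $X_n(M)$. Its \emph{ideal points} are the points of its smooth projective model that do not lie over $C$. Choose a curve $D$ of representations mapping non-trivially to $C$, and an ideal point of $D$ over an ideal point $\chi$ of $C$. This puts a discrete valuation on $\C(D)$, with valuation ring $\cO$ and uniformizer $\omega$.

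The vertices of the associated building $B$ are the homothety classes of $\cO$-lattices in $\C(D)^n$. Two distinct vertices span an edge if they have representatives with $\omega\Lambda\subset\Lambda'\subset\Lambda$. The group $\pi$ acts on $B$ through the tautological representation $\pi\to\SL_n(\C(D))$.

For us $\C(D)=\C(z)$ and the ideal point is $z=\infty$. Let $\deg A$ be the largest degree of an entry of a matrix $A$. By the theory of elementary divisors, the graph metric of the $1$-skeleton $B^{(1)}$ satisfies
\begin{equation}\label{eq_dist}
d([\cO^n],[A\cO^n])=\deg A+\deg A^{-1}\qquad(A\in\SL_n(\C(z))).
\end{equation}

\subsection{Surfaces and dual trees}

Let $S$ be a compact two-sided properly embedded surface in $M$. A \emph{lift} of $S$ is a component of its preimage in the universal cover $\wM$. The tree $T_S$ has an edge for each lift and a vertex for each complementary region. The translation length of $\gamma$ on $T_S$ is $i(\gamma,S)$.

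A non-empty surface is \emph{essential} if its components are $\pi_1$-injective and are neither spheres nor boundary-parallel. (If $\partial M$ contains spheres, parallelism is understood up to removing balls.) By \cite[Chapter 10]{He} and the Poincar\'e conjecture, we then have $i(\gamma,S)>0$ for some $\gamma$. As in \cite{FKN}, the surface $S$ is \emph{given by} $\chi$ if, for some PL map $M\to B^{(1)}/\pi$, the preimage of the midpoints of the edges is isotopic to parallel copies of $S$.

\section{Separability and finite covers}\label{sec_sep}

\subsection{Blocks}

Call a closed manifold $M$ \emph{standard} if a possibly empty family of incompressible tori, the JSJ tori, cuts it into \emph{blocks} as follows.
\begin{itemize}
\item Each block is either hyperbolic of finite volume, or \emph{Seifert}, that is, a circle bundle over an orientable hyperbolic surface of positive genus.
\item The fibers of adjacent Seifert blocks are not parallel in a common torus.
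\item The dual graph is bipartite.
\end{itemize}
By geometrization, a closed orientable irreducible manifold with infinite fundamental group either has Euclidean, Nil or Sol geometry, or has a standard finite cover; see \cite{AFW, PW2}. Finite covers of standard manifolds are standard. In this section $M$ is standard.

The lifts of the JSJ tori, the \emph{JSJ planes}, cut $\wM$ into closed pieces which we also call blocks. Let $J$ be one of them and $G_J$ its stabilizer. There is an equivariant map $q\colon J\to\HH$ onto the complement of a family of disjoint open horoballs. In the hyperbolic case $\HH=\HH^3$ and $q$ is injective. In the Seifert case $\HH=\HH^2$ and $q$ collapses the fibers.

Write $G_Z$ for the stabilizer in $G_J$ of a subset $Z$. A connected surface $Z\subset J$ is \emph{geometrically finite} if $Z=q^{-1}q(Z)$ and $G_Z$ acts cocompactly on $Z$ and geometrically finitely on $\HH$. Boundary planes of $J$ are examples.

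Let $S$ be a connected incompressible surface, not a sphere. We use the following classical normal form; see \cite{AFW}. After an isotopy, $S$ is either a JSJ torus or transverse to these tori. In the latter case each lift meets each block and each JSJ plane in a connected or empty set. Moreover, each component of $S$ in a block of $M$ either has geometrically finite lifts, or is a fiber or semi-fiber, meaning that it cuts the block into $I$-bundles. We always put $S$ in this position.

\subsection{Separability}

We rely on the following known results.

\begin{thm}\label{thm_sep}
\begin{enumerate}
\item \cite[Theorem 1.1]{PW2} The subgroup $\pi_1S$ is separable in $\pi$.
\item \cite[Theorem A]{WZ} Each finite index subgroup of $G_J$ contains $K\cap G_J$ for some finite index normal subgroup $K$ of $\pi$.
\item \cite[Proposition 21.4]{MM} Let $H_1,\dots,H_k\le G_J$ be finitely generated, and contain the fiber group if $J$ is Seifert. Then each set $g_0H_1g_1\cdots H_kg_k$ with $g_i\in G_J$ is closed in the profinite topology of $G_J$.
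\item \cite{PW1, PW2, L} In some finite cover of $M$, some component of the preimage of $S$ meets every block in a connected or empty set.
\end{enumerate}
\end{thm}

Statement (3) is the product separability of finitely generated Kleinian groups, applied to the image of $G_J$ in the isometry group of $\HH$. For (4), Przytycki and Wise construct, after passing to a finite cover, a compact semicover with this property. It is called $S$-injective in \cite[Proposition 4.6]{PW2} and \cite[Section 4]{PW1}; see also \cite{Su}. A compact semicover embeds in a finite cover, as a union of blocks, by \cite[Lemma 6.2]{L}.

\begin{cor}\label{cor_sep}
Let $Z$ be a lift of $S$ meeting $J$, a boundary plane of $J$, or a subset of the interior of $J$. For every finite index subgroup $L$ of $G_J$ there is a finite index normal subgroup $K$ of $\pi$ such that
\[ K\cap G_J\subset L\quad\text{and}\quad KZ\cap J\subset L(Z\cap J). \]
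\end{cor}

\begin{proof}
Choose $K$ by Theorem \ref{thm_sep}(2). In the last two cases $kZ$ meets $J$ only if $k\in G_J$, since the dual graph is bipartite. In the first case apply Theorem \ref{thm_sep}(4) to the image of $Z$ in $\wM/K$. After conjugating, we get a finite index subgroup $K'\le K$ with $K'Z\cap J=(K'\cap G_J)(Z\cap J)$. Replace $K$ by the normal core of $K'$.
\end{proof}

\subsection{Geometrically finite surfaces near a cusp}

Let $Z\subset J$ be geometrically finite, and let $Q(Z)$ be the closed convex hull of $q(Z)$. The quotient $Q(Z)/G_Z$ is the union of a compact set and finitely many cusp ends \cite{Bo}, so it maps properly to $\HH/G_J$. In other words,
\begin{equation}\label{eq_locfin}
\text{the family $Q(gZ)$, $g\in G_J/G_Z$, is locally finite in $\HH$.}
\end{equation}

\begin{lem}\label{lem_shadow}
Let $Y$ be a boundary plane of $J$ and $P=G_Y$. Let $\psi\colon P\to\Z$ be a homomorphism, vanishing on the fiber if $J$ is Seifert. There is a continuous function $h\colon J\to\R$, with $h(px)=h(x)+\psi(p)$ for $p\in P$, such that the following holds for every geometrically finite $Z$.
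\begin{enumerate}
\item The $G_J$-translates $Z_1$ of $Z$ that meet $Y$ or satisfy $\psi(P\cap G_{Z_1})\ne0$ form finitely many $P$-orbits.
\item For the translates with $\psi(P\cap G_{Z_1})=0$, the sets $h(Z_1)$ have uniformly bounded diameter.
\end{enumerate}
\end{lem}

\begin{proof}
Use the upper half-space model in which $q(Y)$ is the horosphere at height $1$. Then $P$ acts by horizontal translations, and we let $h$ be the linear function of the horizontal coordinates determined by $\psi$.

A geodesic arc of height at most $1$ has horizontal extent at most $2$. So if $Q(Z_1)$ misses $q(Y)$, then $h(Z_1)$ has uniformly bounded diameter, and in particular $\psi(P\cap G_{Z_1})=0$. As $q(Y)/P$ is compact, \eqref{eq_locfin} shows that the other translates form finitely many $P$-orbits. This proves (1).

For each of these other translates, \eqref{eq_locfin} also shows that $P\cap G_{Z_1}$ acts cocompactly on $Q(Z_1)\cap q(Y)$. Every point of $q(Z_1)$ is joined to this set by a geodesic arc of height at most $1$. This gives (2).
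\end{proof}

\subsection{Virtual cohomology classes}

An \emph{elevation} of a subspace is a component of its preimage in a cover.

\begin{lem}\label{lem_class}
Let $U$ be a finite cover of a block of $M$. For each boundary torus $T$ of $U$ let $\psi_T\in H^1(T;\Z)$ be a class, possibly zero, which vanishes on the fiber if $U$ is Seifert. Then some finite regular cover of $U$ carries an integral class whose restriction to each elevation of each $T$ is a non-zero rational multiple of the pull-back of $\psi_T$.
\end{lem}

\begin{proof}
Classes can be added in a common cover, so we may assume that exactly one $\psi_T$ is non-zero. We claim that $\pi_1U$ has a virtually special quotient in which $\pi_1T$ has infinite image, while $\ker\psi_T$ and the groups of the other boundary tori have finite image.

If $U$ is Seifert, kill the fiber and the other boundary curves of the base. The quotient is free, and the remaining boundary curve survives because the genus is positive.

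If $U$ is hyperbolic, perform orbifold Dehn filling of large order on all boundary tori, using the slope $\ker\psi_T$ on $T$. By Thurston's Dehn surgery theorem the result is a cocompact Kleinian group, which is virtually special \cite{A}. In it the boundary groups become an almost malnormal family of infinite virtually cyclic subgroups. Now kill sufficiently deep finite index subgroups of all of them except the image of $\pi_1T$. The quotient is virtually special by Wise's malnormal special quotient theorem \cite{W1, AGM}, and the image of $\pi_1T$ embeds in it by \cite{O}. This proves the claim.

In a virtually special group, an element of infinite order has a power that is non-zero in the rational homology of a finite index subgroup \cite{HW}. Hence some finite regular cover of $U$ has a class that is non-zero on an elevation of $T$ and vanishes on all elevations of the slope $\ker\psi_T$ and of the other tori. A generic integral combination of its translates under the deck group is as required.
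\end{proof}

Let $E_{ij}$ be the $3\times3$ matrix units and put $E=E_{13}$.

\begin{lem}\label{lem_ext}
Let $N$ be a standard manifold and $\Theta$ a connected subgraph of its dual graph. Let $N_\Theta$ be obtained by gluing the blocks of $\Theta$ along the tori of $\Theta$. For every homomorphism $\eta\colon\pi_1N_\Theta\to\Z$ there are a finite index subgroup $K\le\pi_1N$ and a representation $\rho\colon K\to\SL_3(\C)$ such that $\rho=1+\eta E$ on $K\cap\pi_1N_\Theta$.
\end{lem}

\begin{proof}
Apply M.~Hall's theorem to the dual graph. After passing to a finite cover to which $N_\Theta$ lifts, we may assume that the $3$-neighborhood of $\Theta$ consists of $\Theta$ with trees attached.

We assign a class $\psi_T\in H^1(T;\Z)$ to each JSJ torus $T$ outside $\Theta$. If $T\subset\partial N_\Theta$, put $\psi_T=\eta|_T$. Call the block $U$ on the other side of such a torus \emph{twisted} if it is Seifert and $\psi_T$ is non-zero on its fiber. For every other boundary torus $T'$ of a twisted block $U$, choose $\psi_{T'}$ non-zero on the fiber of $U$, and zero on the fiber of the block beyond $T'$ if that block is Seifert. This is possible because the two fibers are not parallel. All remaining classes are zero.

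Each untwisted block outside $N_\Theta$ now satisfies the hypothesis of Lemma \ref{lem_class}. The resulting class $\eta'$ gives a representation $1+\eta'E$ of the group of a finite cover of that block.

A twisted block is a product. Its group has a central fiber $t$ and further generators $a_j,b_j,c_i$ with $\prod[a_j,b_j]\prod c_i=1$. Let $T_i$ be the torus containing $c_i$, and put $r_i=\psi_{T_i}(c_i)/\psi_{T_i}(t)$. As in \cite{W2}, define a representation by
\[ t\mapsto1+E,\quad c_i\mapsto1+r_iE,\quad a_1\mapsto1-\Big(\sum r_i\Big)E_{12},\quad b_1\mapsto1+E_{23}, \]
sending the other generators to $1$. On $N_\Theta$ use $1+\eta E$.

By Theorem \ref{thm_sep}(2) there is a finite regular cover of $N$ in which all these representations are defined on all elevations of the respective pieces. On an elevation of a torus $T$ outside $\Theta$, the representation from each side has the form $1+\lambda\psi_TE$ with $\lambda\ne0$. The two are therefore conjugate in $\SL_3(\C)$. So the representations combine to one of the fundamental group of the graph of groups, and we may leave it unchanged on the base elevation of $N_\Theta$.
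\end{proof}

\section{Bending along walls}\label{sec_bend}

In this section $M$ is arbitrary. Consider a locally finite $\pi$-invariant family $\cZ$ of connected two-sided properly embedded surfaces in $\wM$, called \emph{walls}. It is a \emph{wall system} if, for some finite index subgroup $K_0\le\pi$, each $K_0$-orbit consists of pairwise disjoint walls and has a $K_0$-invariant co-orientation. As $M$ is compact, there are finitely many orbits of walls and of intersecting pairs of walls.

Each wall has two complementary components. It \emph{separates} $Z$ from $Z'$ if these lie in different ones. Two disjoint walls are \emph{adjacent} if no wall separates them.

\subsection{Pairings}

A \emph{pairing} is a function $\Phi\colon\cZ\times\cZ\to\C$ such that
\begin{enumerate}
\item[(P1)] $\Phi$ is invariant under some finite index subgroup $K\le\pi$;
\item[(P2)] the functions $\Phi(\cdot,Z')$ span a finite-dimensional space $V$;
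\item[(P3)] $\Phi(Z,Z')=0$ whenever $Z\cap Z'\neq\emptyset$.
\end{enumerate}
Let $u_{Z'}=\Phi(\cdot,Z')\in V$, and let $w_Z\in V^*$ be evaluation at $Z$. These depend $K$-equivariantly on the walls, and
\[ \Phi(Z,Z')=w_Z(u_{Z'}). \]
Conversely, any function of this form satisfies (P1) and (P2). The functions satisfying (P1) and (P2) form a unital algebra, closed under complex conjugation, transposition and translation by $\pi$.

A set of pairs of walls is \emph{detected} if some pairing vanishes nowhere on it. Replacing $\Phi$ by $\sum_{Kg\in K\backslash\pi}|\Phi(gZ,gZ')|^2$, we may take the pairing $\pi$-invariant and non-negative. Hence finite unions, $\pi$-saturations and transposes of detected sets are detected.

For a finite index subgroup $K$, the function equal to $1$ if $KZ\cap Z'=\emptyset$ and to $0$ otherwise is a pairing, since it depends only on the $K$-orbits of $Z$ and $Z'$. Thus
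\begin{equation}\label{eq_finite}
\text{the pairs $(Z,Z')$ with $KZ\cap Z'=\emptyset$ are detected.}
\end{equation}

\subsection{Bending}

Let $\Phi$ be a $\pi$-invariant pairing. Let $\cW$ be a $K_0$-invariant family of pairwise disjoint walls with an invariant co-orientation. For $W\in\cW$ let $\nu_W=u_W\otimes w_W$ be the map $x\mapsto w_W(x)u_W$. Then $\nu_W^2=0$ by (P3).

The complementary regions of $\cW$ are the vertices of a tree. Suppose that the geodesic from a region $R$ to a region $R'$ crosses $W_1,\dots,W_k$ with signs $\epsilon_1,\dots,\epsilon_k$. Put
\[ A_z(R,R')=(1+\epsilon_1z\nu_{W_1})\cdots(1+\epsilon_kz\nu_{W_k})\in\SL(V). \]
Since $(1+z\nu_W)(1-z\nu_W)=1$, we have
\begin{equation}\label{eq_cocycle}
\begin{gathered}
A_z(R,R')A_z(R',R'')=A_z(R,R''),\\
A_z(gR,gR')=gA_z(R,R')g^{-1}\qquad(g\in K_0).
\end{gathered}
\end{equation}
For $k\geq 1$ the coefficient of $z^k$ in $A_z(R,R')$ is
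\begin{equation}\label{eq_top}
\pm\,\Phi(W_1,W_2)\cdots\Phi(W_{k-1},W_k)\;u_{W_1}\otimes w_{W_k}.
\end{equation}

\begin{prop}\label{prop_bend}
If the set of adjacent pairs is detected, then so is the set of all disjoint pairs.
\end{prop}

\begin{proof}
Let $\cW_1,\dots,\cW_r$ be the $K_0$-orbits of walls. Let $\mathcal A_j$ be the set of disjoint pairs not separated by any wall of $\cW_{j+1}\cup\dots\cup\cW_r$. Then $\mathcal A_0$ is detected and $\mathcal A_r$ consists of all disjoint pairs. We assume that a $\pi$-invariant pairing $\Phi$ detects $\mathcal A_{j-1}$, and bend along $\cW=\cW_j$.

Say that a region is \emph{near} $Z$ if its closure meets $Z$. Put
\[ \Phi_z(Z,Z')=w_Z\big(A_z(R,R')u_{Z'}\big), \]
where $R$ is near $Z$ and $R'$ is near $Z'$. A wall $W\in\cW$ between two regions near $Z$ meets $Z$, so $w_Z\nu_W=0$ and $\nu_Wu_Z=0$. Hence $\Phi_z$ does not depend on the choice of $R$ and $R'$. It is $K_0$-invariant, and it satisfies (P2) because $A_z(R,R')=A_z(R,R_0)A_z(R_0,R')$ for a fixed region $R_0$. If $Z$ meets $Z'$ we may take $R=R'$, which gives (P3). So $\Phi_z$ is a pairing for every $z$.

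Let $(Z,Z')\in\mathcal A_j$, and choose $R$ and $R'$ as close as possible. The walls $W_1,\dots,W_k$ between them are then exactly the walls of $\cW$ separating $Z$ from $Z'$. Put $W_0=Z$ and $W_{k+1}=Z'$.

Suppose that a wall $U$ separates $W_i$ from $W_{i+1}$. If $i\geq1$, then $U$ lies on the same side of $W_i$ as $W_{i+1}$, so it misses the closed half-space bounded by $W_i$ that contains $Z$. Thus $Z$ and $W_i$ are on the same side of $U$, and likewise $Z'$ and $W_{i+1}$. Hence $U$ separates $Z$ from $Z'$. It follows that $U$ belongs neither to $\cW_j$ nor to a later orbit, so $(W_i,W_{i+1})\in\mathcal A_{j-1}$.

By \eqref{eq_top}, the coefficient of $z^k$ in $\Phi_z(Z,Z')$ is $\pm\prod_{i=0}^k\Phi(W_i,W_{i+1})\ne0$. There are countably many pairs, so $\Phi_z$ detects $\mathcal A_j$ for all but countably many $z$.
\end{proof}

\section{Surface subgroups as zero sets}\label{sec_zero}

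In the first three subsections $M$ is standard, and $S$ is a connected incompressible surface which is not a sphere, nor a fiber or semi-fiber of $M$.

\subsection{Construction of a wall system}

Take a block $J$, and let $\Omega\subset\HH$ be the complement of an invariant family of disjoint open horoballs at its cusps. Any two hyperplanes of $\HH$ at positive distance are separated by an embedded lift of a closed immersed quasi-Fuchsian surface if $\HH=\HH^3$ (\cite[Theorem 1.1]{CF}, \cite{KM}). If $\HH=\HH^2$, they are separated by a lift of a closed geodesic.

Apply this to the hyperplanes orthogonal to a unit speed geodesic at the times $\pm1$. The unit tangent bundle over $\Omega$ is cocompact, so we obtain finitely many $G_J$-orbits of such lifts with the following property.
\begin{itemize}
\item[($*$)] For each unit speed geodesic which is in $\Omega$ at time $0$, one of the lifts separates the two disjoint closed half-spaces bounded by the orthogonal hyperplanes at the times $\pm2$.
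\end{itemize}
We choose the horoballs in the definition of $q$ inside those above, and so small that all these lifts lie in the interior of $q(J)$. Their preimages in $J$ are geometrically finite. Do this for one block in each $\pi$-orbit, and call the $\pi$-translates of the resulting surfaces \emph{closed walls}. Then put $S$ in the position described in Section \ref{sec_sep}.

Let $\cZ$ consist of the lifts of $S$, the JSJ planes and the closed walls. If $S$ is a JSJ torus, its lifts are regarded only as JSJ planes.

We check that $\cZ$ is a wall system. For a closed wall $\beta\subset J$, let $G^+$ be the subgroup of $G_\beta$ preserving its sides. The elements $g\in G_J\setminus G^+$ with $g\beta\cap\beta\ne\emptyset$ form finitely many double cosets of $G^+$. By Theorem \ref{thm_sep}(3) and (2), a finite index normal subgroup of $\pi$ avoids them, as required.

For a wall $Z$ meeting $J$ put $Z_J=Z\cap J$ and $G_Z=G_{Z_J}$. If $Z_J$ is not geometrically finite, it covers a fiber or semi-fiber of a block with boundary, and we call it \emph{horizontal}. Its $G_J$-translates then cut $J$ into a bi-infinite sequence of slabs. The elements of $G_J$ that fix every slab form the free group $G_Z$. The stabilizer of a closed wall or boundary plane of $J$ contains a closed surface group, so it contains an element that shifts the sequence. Therefore
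\begin{equation}\label{eq_hor}
\text{a horizontal $Z_J$ meets every wall contained in $J$.}
\end{equation}

\subsection{Adjacent pairs}

\begin{lem}\label{lem_single}
Each single pair $(Z,Z')$ of disjoint walls meeting a common block $J$ is detected.
\end{lem}

\begin{proof}
By \eqref{eq_finite} it is enough to find a finite index subgroup $K$ with $KZ\cap Z'=\emptyset$. If both walls are lifts of $S$, this is Theorem \ref{thm_sep}(1). Otherwise we may assume $Z'\subset J$, and then $Z_J$ is geometrically finite by \eqref{eq_hor}. The elements $g\in G_J$ with $gZ_J\cap Z'\ne\emptyset$ form finitely many double cosets $G_{Z'}gG_Z$, none containing $1$. By Theorem \ref{thm_sep}(3), a finite index subgroup $L\le G_J$ avoids them. Now apply Corollary \ref{cor_sep}.
\end{proof}

A \emph{cusp family} is a set $\{(Z,pZ'):p\in P\}$, where $Z_J$ and $Z'_J$ are geometrically finite in a block $J$, and $P$ is the stabilizer of a boundary plane of $J$.

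\begin{lem}\label{lem_adj}
Every adjacent pair meets a common block. Apart from finitely many $\pi$-orbits, the adjacent pairs lie in the $\pi$-translates of finitely many cusp families.
\end{lem}

\begin{proof}
Let $(Z,Z')$ be adjacent. No JSJ plane separates the two walls, so they meet a common block $J$.

Suppose that one of them, say $Z_J$, is horizontal. By \eqref{eq_hor}, $Z'$ is a lift of $S$. It meets one of the two closed slabs next to $Z_J$, since otherwise a neighboring translate of $Z$ would separate it from $Z$. The group $G_Z$ acts cocompactly on these slabs, so such pairs form finitely many orbits.

Suppose that both are geometrically finite, and let $Q$ and $Q'$ be their hulls. If $d(Q,Q')\le6$, some point is within distance $4$ of both. If $d(Q,Q')>6$, there is a shortest segment from $Q$ to $Q'$. Each hull lies behind the hyperplane orthogonal to this segment at the corresponding end. No closed wall separates $Z$ from $Z'$, so by ($*$) the points of the segment at distance at least $3$ from both ends avoid $\Omega$. They therefore lie in a single horoball of $\HH\setminus\Omega$.

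In either case, both hulls come within distance $4$ of a common point of $\Omega$ or of a common horoball of $\HH\setminus\Omega$. By \eqref{eq_locfin}, the first possibility accounts for finitely many orbits of pairs.

For the second, there are finitely many orbits of horoballs. Fix one horoball, with stabilizer $P$. Each hull contains points of $q(J)$, so a hull meeting the closed $4$-neighborhood of this horoball also meets the part of it outside the smaller concentric horoball removed from $q(J)$. That part is $P$-cocompact. By \eqref{eq_locfin}, the walls in question form finitely many $P$-orbits.
\end{proof}

\subsection{Pairs winding around a cusp}

\begin{lem}\label{lem_cusp}
Consider a cusp family $\{(Z,pZ'):p\in P\}$ in $J$, where $P=G_Y$. Let $\psi\colon P\to\Z$ be an epimorphism vanishing on $P\cap G_Z$ and $P\cap G_{Z'}$. Then for some $c$ the set of adjacent pairs $(Z,pZ')$ with $|\psi(p)|\ge c$ is detected.
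\end{lem}

\begin{proof}
If $J$ is Seifert, then $G_Z$ contains the fiber, so $\psi$ vanishes on it. Let $h$ be given by Lemma \ref{lem_shadow}.

Suppose first that one of the walls meets $Y$. By symmetry let it be $Z$. Since $\psi\ne0$ we have $Z\ne Y$, so $Z$ is a lift of $S$ crossing $Y$ in a line. Let $Z''$ be the union of $Z'_J$ and a path in $J$ from it to $Y$. The function $h$ is bounded on $Z_J$ and on $Z''$.

Fix $m\in P$ with $\psi(m)=1$. Let $|\psi(p)|$ be large, and let $j$ be an integer nearest to $\psi(p)/2$. Comparing values of $h$, we see that $m^jZ$ misses $Z_J$ and $pZ''$, and that the line $m^jZ\cap Y$ separates $Z\cap Y$ from $pZ''\cap Y$ in $Y$. The wall $pZ'$ is either contained in $J$ or another lift of $S$. Hence $m^jZ$ separates $Z$ from $pZ'$, and the set in question is empty for large $c$.

From now on neither wall meets $Y$.

\smallskip
\emph{Step 1: a cover of the block.}
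Call a $G_J$-translate of $Z_J$ or $Z'_J$ \emph{bad} if it meets $Y$ or if $\psi$ is non-zero on its stabilizer in $P$. By Lemma \ref{lem_shadow}(1), the elements $g$ for which $gZ_J$ or $gZ_J'$ is bad form finitely many double cosets $PgG_Z$ and $PgG_{Z'}$. None of these contains $1$.

By Theorem \ref{thm_sep}(3), some finite index normal subgroup $L_0$ of $G_J$ avoids them and also avoids a coset $Pg_0\ne P$. So does $\Gamma=PL_0$. Thus no $\Gamma$-translate of $Z_J$ or $Z'_J$ is bad, and $J/\Gamma$ has a boundary torus other than $T=Y/P$.

\smallskip
\emph{Step 2: three surfaces crossing $Y$.}
Apply Lemma \ref{lem_class} to $J/\Gamma$, with the class $\psi$ on $T$ and zero on the other tori. We obtain a class on a finite cover $J/\Gamma'$. Represent it by a co-oriented incompressible surface $F$, vertical in the Seifert case. We may arrange that $\partial F$ lies only on the elevations of $T$, and that on each of them it consists of coherently oriented curves of slope $\ker\psi$.

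The surface $F$ misses a boundary torus, so no component is a fiber or semi-fiber, and its lifts to $J$ are geometrically finite. Let $F_0$ be a lift meeting $Y$. Its stabilizer is virtually free, so it meets $P$ in a cyclic group, which must lie in $\ker\psi$. By Lemma \ref{lem_shadow}(2), $h(F_0)$ is bounded, and the $\Gamma$-translates of $Z_J$ and $Z'_J$ have $h$-images of uniformly bounded diameter. So there are translates $F_1,F_2,F_3$ of $F_0$ under $P\cap\Gamma'$ such that no $\Gamma$-translate of $Z_J$ or $Z'_J$ meets two of them.

For $a\ne b$ consider the set of $\gamma\in\Gamma$ such that some $\Gamma$-translate of $Z_J$ meets both $F_a$ and $\gamma F_b$. It does not contain $1$. The translates meeting $F_a$ form finitely many orbits under the stabilizer of $F_a$, and similarly for $F_b$. So the set is a finite union of products
\[ (\Gamma\cap G_{F_a})\,x\,(\Gamma\cap G_Z)\,y\,(\Gamma\cap G_{F_b}). \]
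The same holds with $Z'$ in place of $Z$. By Theorem \ref{thm_sep}(3), there is a finite index normal subgroup $L$ of $G_J$, contained in $\Gamma'$, which avoids all these sets. Then each of $LZ_J$ and $LpZ'_J$, for $p\in P$, meets at most one of $F_1,F_2,F_3$.

By Corollary \ref{cor_sep}, choose a finite index normal subgroup $K$ of $\pi$ with $K\cap G_J\subset L$, $KZ\cap J\subset LZ_J$ and $KZ'\cap J\subset LZ'_J$. By normality, the last inclusion also holds with $pZ'$ in place of $Z'$. We conclude that
\begin{equation}\label{eq_three}
\text{for each $p\in P$, some $F_a$ is disjoint from $KZ\cup KpZ'$.}
\end{equation}
Moreover, $KZ$ and all the sets $KpZ'$ miss the planes in $\Gamma Y$, because no $\Gamma$-translate is bad.

\smallskip
\emph{Step 3: the pairings.}
Let $N=\wM/K$. Let $\Theta$ be the subgraph of its dual graph formed by the image of $J$ and by all tori met by the images of $Z$ and of the walls $pZ'$, together with their endpoints. This subgraph is connected, and the images of these walls lie in $N_\Theta$.

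The image of $F_a$ in $N$ is an elevation of a component of $F$, and it misses the tori of $\Theta$. So it defines a homomorphism $\eta_a\colon\pi_1N_\Theta\to\Z$. Since the boundary curves are coherently oriented, $\eta_a=\lambda_a\psi$ on $K\cap P$ for some $\lambda_a\ne0$. By Lemma \ref{lem_ext} there are a finite index subgroup $K'\le K$ and representations $\rho_1,\rho_2,\rho_3\colon K'\to\SL_3(\C)$ such that $\rho_a=1+\eta_aE$ on $K'\cap\pi_1N_\Theta$.

Fix $p\in P$, and take $a$ as in \eqref{eq_three}. Then $\rho_a$ is trivial on the stabilizers in $K'$ of $Z$ and of $pZ'$. So we may define
\[ \Psi(kZ,k'pZ')=\text{the $(1,3)$-entry of }\rho_a(k^{-1}k')\qquad(k,k'\in K'), \]
and put $\Psi=0$ on all other pairs. This function satisfies (P1) and (P2).

There are finitely many $K'$-orbits of intersecting pairs, so $\Psi$ takes finitely many values on them. Let $\theta$ be a polynomial whose roots are exactly these values. Then $\theta\circ\Psi$ is a pairing. For $s\in K'\cap P$ we have $\Psi(Z,spZ')=\lambda_a\psi(s)$. Hence $\theta\circ\Psi$ detects the pairs $(Z,spZ')$ with $|\psi(s)|$ large. Letting $p$ run through representatives of the finitely many cosets of $K'\cap P$ in $P$ finishes the proof.
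\end{proof}

\begin{prop}\label{prop_std}
The set of all pairs of disjoint walls of $\cZ$ is detected.
\end{prop}

\begin{proof}
Consider a cusp family, and put $P_0=(P\cap G_Z)(P\cap G_{Z'})$. Choose at most two epimorphisms $P\to\Z$ whose common kernel contains $P_0$ with finite index. By Lemma \ref{lem_cusp}, the adjacent pairs of the family are detected, except possibly those on which all these epimorphisms are bounded by a constant. The exceptions correspond to finitely many cosets of $P_0$, so they form finitely many $\pi$-orbits. By Lemmas \ref{lem_single} and \ref{lem_adj}, the set of all adjacent pairs is therefore detected. Now apply Proposition \ref{prop_bend}.
\end{proof}

\subsection{Proof of Theorem \ref{thm_zero}}

Let $X$ be the lift of $S$ with stabilizer $\pi_1S$. Through the formula $\Phi(\gamma X,\delta X)=w(\gamma^{-1}\delta u)$, the theorem is equivalent to the statement that, in the wall system of lifts of $S$, the pairs of distinct lifts are detected.

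We record two reductions. First, suppose that $\pi_1S$ is normal and $\pi/\pi_1S$ has a faithful representation $\sigma$. Then $\|\sigma(\gamma^{-1}\delta)-1\|^2$, with the Frobenius norm, is a suitable pairing. This covers fibers and semi-fibers.

Second, it is enough to treat the image of $X$ in a finite regular cover $\wM/K$. Indeed, a pairing on $KX$, extended by zero, and its translates detect the distinct lifts in a common $K$-orbit. Lifts in different $K$-orbits are detected by \eqref{eq_finite}.

\smallskip
\emph{Case 1: $M$ is closed and irreducible, and $S$ is not a sphere.}
If $M$ has Euclidean, Nil or Sol geometry, then $S$ is a fiber or semi-fiber. Otherwise we may assume that $M$ is standard. Then either $S$ is a fiber or semi-fiber, or Proposition \ref{prop_std} applies.

\smallskip
\emph{Case 2: $M$ is closed.}
The group $\pi$ has a faithful complex representation $\sigma$ \cite{WY, W2}. This can also be read off from Case 1. Groups of geometric manifolds and free products of complex linear groups are linear. For a JSJ torus of an irreducible non-geometric manifold, the kernel of $V$ is a normal subgroup contained in the torus group, hence trivial. In particular the theorem holds if $S$ is a sphere.

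Otherwise, cut $M$ along $S$ and take a prime decomposition. This gives a sphere $\Sigma$ disjoint from $S$ which exhibits $M$ as $M'\#M''$, with $S\subset M'$ and $M'$ irreducible. Consider the wall system of lifts of $S$ and $\Sigma$.

Pairs consisting of one lift of each are detected by \eqref{eq_finite}. The lifts of $\Sigma$ form a free orbit, so pairs of them are detected by $\|\sigma(\gamma^{-1}\delta)-1\|^2$. If $\gamma X$ and $\delta X$ are adjacent, then $\gamma^{-1}\delta\in\pi_1M'$. These pairs are detected by pulling back the pairing of Case 1 under the retraction $\pi\to\pi_1M'$. Proposition \ref{prop_bend} completes this case.

\smallskip
\emph{Case 3: $\partial M\ne\emptyset$.}
We use Davis's reflection trick \cite[Section 11.1]{D}. Take a flag triangulation of $\partial M$ in which $\partial S$ is a full subcomplex, and use the cells dual to the vertices as mirrors. Reflecting by the group $(\Z/2)^{\{\text{vertices}\}}$ gives a closed orientable manifold $M'\supset M$ and a retraction $r\colon M'\to M$. The set $r^{-1}(S)$ is a closed two-sided embedded surface. Let $S'$ be its component containing $S$.

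We check that $S'$ is $\pi_1$-injective. Reflect $\wM$ by the right-angled Coxeter group of the lifted triangulation; the result covers $M'$. One elevation of $S'$ to this cover is obtained by reflecting $X$ by the special subgroup generated by the vertices of $\partial X$. The surface $X$ is simply connected, and each of these mirrors meets it in an arc. By fullness, two of the generators commute exactly when their arcs meet. So this elevation is simply connected by \cite[Theorem 9.1.3]{D}, as required.

Since $r(S')=S$, we have $\pi_1S'\cap\pi=\pi_1S$. Apply Case 2 to $(M',S')$ and restrict the representation to $\pi$. \qed

\section{Proof of the main theorem}\label{sec_proof}

We now prove Theorem \ref{thm_main}. Let $S$ be an essential surface in $M$. We first bend along $S$ to obtain the curve, and then embed $T_S$ in the building.

\subsection{Construction of a curve}

Let $\cZ$ be the wall system of all lifts of $S$. Apply Theorem \ref{thm_zero} to each component of $S$, and assign the value $1$ to pairs of lifts of different components. This gives a $\pi$-invariant pairing $\Phi$ that vanishes exactly on the diagonal.

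Write $\Phi(Z,Z')=w_Z(u_{Z'})$ in a representation $\rho_0$ on $V=\C^n$. After adding a one-dimensional summand, we may assume $\det\rho_0=1$. Co-orient $S$, and form the matrices $A_z(R,R')$ for $\cW=\cZ$ and $K_0=\pi$. By \eqref{eq_top},
\begin{equation}\label{eq_deg}
\deg A_z(R,R')=d_{T_S}(R,R').
\end{equation}
Fix a vertex $R_0$ of $T_S$ and put
\[ \rho_z(\gamma)=A_z(R_0,\gamma R_0)\,\rho_0(\gamma). \]
By \eqref{eq_cocycle}, this is a representation in $\SL_n(\C)$.

\begin{lem}
\begin{enumerate}
\item We have $\deg\tr\rho_z(\gamma)=i(\gamma,S)$ for all $\gamma\in\pi$.
\item The characters of the $\rho_z$ form a rational curve with a unique ideal point $\chi$.
\item The $\rho_z$ form a curve $D$ with $\C(D)=\C(z)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq_cocycle}, $\rho_z(\gamma)$ is conjugate to $A_z(R,\gamma R)\rho_0(\gamma)$ for every vertex $R$. If $\gamma$ fixes a vertex, its trace is therefore constant. Otherwise take $R$ on the axis of $\gamma$. Let $W_1,\dots,W_k$ be the edges from $R$ to $\gamma R$, so that $k=i(\gamma,S)$. By \eqref{eq_top}, the coefficient of $z^k$ in the trace is
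\[ \pm\,\Phi(W_1,W_2)\cdots\Phi(W_{k-1},W_k)\,\Phi(W_k,\gamma W_1). \]
This is non-zero, because consecutive edges of the axis are distinct. Hence (1) holds.

As $S$ is essential, some trace is non-constant. A non-constant polynomial map from $\C$ to an affine space is finite. Its image is thus a closed rational curve whose only ideal point comes from $z=\infty$. This proves (2), and shows that $D$ is a curve.

Choose $\gamma$ with $k=d_{T_S}(R_0,\gamma R_0)>0$, and let $W_1$ be the first edge from $R_0$ to $\gamma R_0$. The entries of $A_z(R_0,\gamma R_0)$ lie in $\C(D)$, and one of them has degree $k$. If $k>1$, then the covector $w_{W_1}A_z(R_0,\gamma R_0)$ has degree exactly $k-1$, by $w_{W_1}\nu_{W_1}=0$ and \eqref{eq_top}. The index $[\C(z):\C(D)]$ divides the degree of each non-constant polynomial in $\C(D)$, so it equals $1$.
\end{proof}

\subsection{Construction of a PL-map}

Let $B$ be the building for $\C(D)=\C(z)$ at $z=\infty$. To a vertex $R$ of $T_S$ assign the lattice
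\[ \Lambda_R=A_z(R_0,R)\,\cO^n. \]
The entries of $\rho_0(\gamma)$ are constants, so \eqref{eq_cocycle} gives $\rho_z(\gamma)\Lambda_R=\Lambda_{\gamma R}$. By \eqref{eq_dist} and \eqref{eq_deg},
\begin{equation}\label{eq_iso}
d([\Lambda_R],[\Lambda_{R'}])=2\,d_{T_S}(R,R').
\end{equation}

Suppose that $R$ and $R'$ span an edge. Then $\Lambda_R\subset\Lambda_R+\Lambda_{R'}\subset z\Lambda_R$, and the same holds with $R$ and $R'$ exchanged. Together with \eqref{eq_iso}, this shows that $[\Lambda_R+\Lambda_{R'}]$ is adjacent to both $[\Lambda_R]$ and $[\Lambda_{R'}]$. We send the midpoint of the edge to this vertex.

The result is an equivariant simplicial map from the barycentric subdivision of $T_S$ to $B^{(1)}$. By \eqref{eq_iso} it takes each segment between vertices of $T_S$ to a geodesic. Any two points of $T_S$ lie on such a segment, so the map is an isometric embedding.

Finally, compose this embedding with the equivariant map $\wM\to T_S$ that collapses a product neighborhood of each lift of $S$ onto an edge and each remaining region to a vertex. The composite descends to a PL map $M\to B^{(1)}/\pi$. The preimage of the midpoints of the edges consists of two parallel copies of $S$. Hence $S$ is given by $\chi$, and Theorem \ref{thm_main} is proved. \qed

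\begin{rem}
Let $M$ be irreducible with $\partial M$ an incompressible torus, and suppose $\partial S\ne\emptyset$. Each lift of $S$ meets each boundary plane in at most one line. So for $\gamma\in\pi_1\partial M$, the number $i(\gamma,S)$ is the geometric intersection number of $\gamma$ with $\partial S$. By Theorem \ref{thm_main}(1), the only peripheral classes with finite trace at $\chi$ are the multiples of the slope of $S$. Thus every boundary slope is strongly detected in some $X_n(M)$.
\end{rem}

\begin{rem}\label{rem_n}
Apply Theorem \ref{thm_main} to the meridian disc in $M\#(S^1\times D^2)$, whose group is $\pi*\langle t\rangle$. For $1\neq\gamma\in\pi$ the commutator $[\gamma,t]$ has non-constant trace, so $\rho_z$ is faithful on $\pi$ for all but countably many $z$. A bound on $n$ valid for all manifolds would therefore give faithful representations of all compact $3$-manifold groups in a single dimension. Whether these exist is a problem left open in \cite{WY}.
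\end{rem}

\end{document}
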